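\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\hgt}{ht}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}

\title{Units and class numbers in families of number fields}
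\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a specialization theorem for units. In any one-parameter family of orders in number fields, for almost all integer values $a$ of the parameter, every unit of height less than $(\log|a|)^{3/2-\eps}$ comes from a unit of the generic fibre. There is no restriction on the degree, the signature or the Galois group.

The proof is uniform enough to apply to the fields defined by integral binary $n$-ic forms. For every $n\geq 3$, we deduce that in $100\%$ of the number fields of degree $n$, ordered by height, all units of infinite order are larger than any fixed power of the discriminant. Their regulators are at least $(\log|\Disc|)^{3r/2-\eps}$, where $r$ is the unit rank. We obtain a corresponding upper bound for the mean class number. These results extend to all degrees recent theorems of Diao on Pell's equation.
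\end{abstract}

\section{Introduction}

According to the heuristics of Cohen--Lenstra \cite{CL} and Cohen--Martinet \cite{CM}, a typical number field with infinitely many units has a very small class group. In arbitrary degree, the main evidence concerns the prime $2$. Ho, Shankar and Varma \cite{HSV} considered the fields of odd degree $n$ and unit rank $r$ whose rings of integers arise from binary $n$-ic forms, and showed that a proportion at least $1-2^{-r}$ of them have odd class number.

Much less is known about the class number as a whole. By the Brauer--Siegel theorem, $|\Cl(K)|\Reg(K)=|\Disc(K)|^{1/2+o(1)}$ for fields of fixed degree. To bound the class number one must therefore show that the units are large, and the heuristics suggest the following.

\begin{conj}\label{conj}
Fix $n\geq3$ and $\eps>0$. Then $100\%$ of the $S_n$-fields $K$ of degree $n$ satisfy $\Reg(K)\geq|\Disc(K)|^{1/2-\eps}$.
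\end{conj}

Write $\hgt$ for the absolute logarithmic Weil height. A unit that generates $K$ has height $\gg\log|\Disc(K)|$. This gives the classical bound
\begin{equation}\label{classical}
\Reg(K)\gg(\log|\Disc(K)|)^r
\end{equation}
for fields with no proper subfield other than $\Q$ (see \cite{Sil84}). The bound is attained in families such as those of Ankeny--Brauer--Chowla \cite{ABC}, where the units are given by polynomial identities in a parameter. Our first theorem says that, in any one-parameter family, such identities account for all the small units in almost all fibres.

Let $P(t,x)\in\Z[t,x]$ be irreducible, and monic of positive degree in $x$. Let $\cA$ be the integral closure of $\Q[t]$ in the field $\Q(t)[x]/(P)$. For $a\in\Z$, put $\cO_a=\Z[x]/(P(a,x))$. When $P(a,x)$ is irreducible, $\cO_a$ is an order in the number field $K_a=\cA/(t-a)$, and there is a specialization map $\cA^\times\to K_a^\times$, written $u\mapsto u(a)$.

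\begin{theorem}\label{thm:spec}
For every $P$ as above and every $\eps\in(0,1/2)$, there is a constant $c>0$ such that the following holds uniformly for $1\leq\theta\leq(\log X)^{1/2-\eps}$. For all but $O(X^{1-c/\theta^2})$ integers $a$ with $|a|\leq X$, the polynomial $P(a,x)$ is irreducible, and every $\beta\in\cO_a^\times$ with $\hgt(\beta)\leq\theta\log X$ equals $u(a)$ for some $u\in\cA^\times$.
\end{theorem}

Specialization theorems in the tradition of N\'eron and Silverman \cite{Sil83} assert injectivity. Theorem~\ref{thm:spec} asserts surjectivity in a range of heights. Some restriction on the height is necessary, since Dirichlet's theorem supplies units in the fibres even when $\cA^\times=\Q^\times$. Taking $P=x^2-D(t)$ gives the following.

\begin{corollary}\label{cor:pell}
Let $D\in\Z[t]$ be nonconstant, with distinct roots and positive leading coefficient. Suppose that $x^2-Dy^2=1$ has no solution in $\Q[t]$ with $y\neq0$. Then for every $\eps>0$ and $100\%$ of the positive integers $a$, the fundamental solution of $x^2-D(a)y^2=1$ exceeds $\exp((\log a)^{3/2-\eps})$.
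\end{corollary}

\medskip

We now turn to the families studied in \cite{HSV}. An irreducible integral binary $n$-ic form $f$ defines a field $K_f$ of degree $n$ and an order $R_f\subset K_f$ of discriminant $\Disc(f)$; see \cite{Nak,Wood}. The height $H(f)$ is the largest absolute value of a coefficient of $f$. Every field $K$ of degree $n$ is isomorphic to some $K_f$, and we define the height of $K$ to be the least possible value of $H(f)$.

\begin{theorem}\label{thm:reg}
Fix $n\geq3$ and $\eps>0$. When all number fields $K$ of degree $n$ are ordered by height, $100\%$ of them have the following properties.
\begin{itemize}
\item[\rm (a)] Every unit $\beta$ of infinite order satisfies $\hgt(\beta)\geq(\log|\Disc(K)|)^{3/2-\eps}$.
\item[\rm (b)] We have $\Reg(K)\geq(\log|\Disc(K)|)^{3r/2-\eps}$, where $r$ is the unit rank of $K$.
\end{itemize}
The same holds for $K_f$ for $100\%$ of the binary $n$-ic forms $f$, ordered by height.
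\end{theorem}

In particular, (a) and (b) hold for all but a set of density zero among the fields of odd class number obtained in \cite{HSV} by ordering forms by height.

Our next theorem bounds the mean class number, and it applies to every linear family of forms. Let $\cW$ be an additive group of integral binary $n$-ic forms that has rank $m\geq2$ and contains an irreducible form. Write $\cW(X)$ for the set of its irreducible elements of height less than $X$. Thus $|\cW(X)|\asymp X^m$, and $|\Disc(f)|^{1/2}\ll X^{n-1}$ for $f\in\cW(X)$. Besides the group of all forms, examples include Mestre's pencils with Galois group $A_n$ \cite{Mes}.

\begin{theorem}\label{thm:class}
Fix $n\geq3$, a signature $(r_1,r_2)$, and $\eps>0$, and put $r=r_1+r_2-1$. Then
\[
\frac1{X^m}\sum_{f}|\Cl(K_f)|\ll\frac{X^{n-1}}{(\log X)^{3r/2-\eps}},
\]
where $f$ runs over the forms in $\cW(X)$ for which $K_f$ has signature $(r_1,r_2)$.
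\end{theorem}

The classical bound \eqref{classical} corresponds to the exponent $r$ in place of $3r/2-\eps$. We emphasize that these theorems gain a power of the logarithm. They fall far short of Conjecture~\ref{conj}, and they do not establish a new case of the Cohen--Lenstra--Martinet heuristics.

\medskip

The earlier results of this kind that we know of concern real quadratic orders. Hooley \cite{Hoo} proved that the fundamental solution of $x^2-ay^2=1$ exceeds $a^{3/2-\eps}$ for almost all $a$. The exponent was raised to $7/4$ by Fouvry--Jouve \cite{FJ} and to $3$ by Reuss \cite{Reu}. Recently Diao \cite{Diao} showed that every exponent is admissible. He proved Theorem~\ref{thm:spec} and Corollary~\ref{cor:pell} for $P=x^2-t$, with a power of $\log\log X$ in place of our $(\log X)^\eps$. He also deduced a bound like Theorem~\ref{thm:class} for real quadratic fields ordered by discriminant. For general $D$, the influence of the polynomial Pell equation on the continued fraction of $\sqrt{D(a)}$ was studied by Schinzel \cite{Sch}.

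\medskip

Our strategy is modelled on that of Diao, who built on the determinant method of Bombieri--Pila, Heath-Brown and Reuss. From him we take the idea of attaching to each short interval of parameters an auxiliary polynomial of large degree in the parameter, related linearly to the unknown unit. His argument begins by factoring Pell's equation, which has no analogue in higher degree. We proceed as follows instead.

Suppose that many fibres in a short interval contain units $\beta$ whose conjugates have about the same sizes. By the box principle, as in the Thue--Siegel method, we construct many elements $w\in\cA$ for which $w(a)/\beta$ is shorter than the last successive minimum of the fibre. This forces $w(a)\in\beta V_a$ for an explicit proper subspace $V_a\subset K_a$. A counting argument shows that the values $w(a)$ span $\beta V_a$. Hence, up to an element of a proper subfield, $\beta$ is the value at $a$ of a single algebraic function. We then show that this function yields units only rarely, unless it comes from $\cA^\times$. Induction on the degree takes care of the subfield.

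The paper is organized as follows. In Section~\ref{sec:fam} we describe a class of rings over $\Z[t]$ that includes both fixed one-parameter families and varying pencils of binary forms. Section~\ref{sec:int} bounds the number of integer values of a rational function with very large coefficients. Section~\ref{sec:count} contains the main count, and Section~\ref{sec:res} bounds the mean residue of the Dedekind zeta function. The theorems are deduced in Section~\ref{sec:main}.

\section{Families of rings over $\Z[t]$}\label{sec:fam}

\subsection{Families of size $X$}\label{sec:def}

Fix an integer $n\geq2$, a constant $C\geq1$, and rational numbers $0=d_0\leq d_1\leq\dots\leq d_{n-1}=d$ with $d>0$. Put $\delta=\sum d_i$.

Let $\cR\supset\Z[t]$ be an integral domain with a $\Z[t]$-basis $\zeta_0=1,\zeta_1,\dots,\zeta_{n-1}$, of discriminant $\Delta(t)$. Let $\cK$ be its fraction field, and let $\cA$ be the integral closure of $\Q[t]$ in $\cK$. For $a\in\Z$ with $\Delta(a)\neq0$, put $\cR_a=\cR/(t-a)$ and $K_a=\cR_a\otimes\Q=\cA/(t-a)$.

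Let $V\subset\cK$ be the $\Q(t)$-span of the $\zeta_i$ with $d_i<d$, and let $\nu$ be its dimension, so that $1\leq\nu<n$. Let $V_a\subset K_a$ be the $\Q$-span of the same elements. The stabilizer
\[
k=\{y\in\cK:yV\subset V\}
\]
is a field with $\Q(t)\subset k\subset V$. In particular $k\neq\cK$. Put $e=[\cK:k]$, write $N$ for the norm from $\cK$ to $k$, and write $\Nm$ for the norm from $\cK$ to $\Q(t)$. The image $k_a$ of $\cA\cap k$ in $K_a$ has dimension $n/e$, and $N$ specializes to the norm from $K_a$ to $k_a$.

\begin{defn}
We call $\cR$ a \emph{family of size $X$} if the following conditions hold.
\begin{itemize}
\item[(F1)] The structure constants of $\cR$ are polynomials of degree at most $C$, with coefficients at most $X^C$ in absolute value.
\item[(F2)] Every ring homomorphism $\sigma:\cR\to\C$ with $|\sigma(t)|\leq4X$ satisfies $|\sigma(\zeta_i)|\leq CX^{d_i}$ for all $i$.
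\item[(F3)] The polynomial $\Delta(t)$ has degree $2\delta$.
\item[(F4)] For some positive integer $C'\leq C$, the map $C'N:\cK\to\cK$ is given in the basis $(\zeta_i)$ by forms whose coefficients lie in $\Z[t]$ and satisfy the bounds in (F1).
\end{itemize}
\end{defn}

\subsection{Fixed extensions of $\Q(t)$}

The following is a form of the classical existence of reduced integral bases.

\begin{lemma}\label{lem:reduced}
Let $\cK$ be a finite extension of $\Q(t)$, with field of constants $F$, and suppose that $\cK\neq F(t)$. Then there is a ring $\cR$ with $\cR\otimes\Q=\cA$ that is a family of size $X$ for all $X\geq2$, for suitable $C$ and $d_i$ independent of $X$.
\end{lemma}

\begin{proof}
For $y\in\cK^\times$, let $\deg y$ be the largest exponent of $t$ in any Puiseux expansion of $y$ at $t=\infty$. It is nonnegative on $\cA\setminus\{0\}$ and has bounded denominator. Choose a $\Q[t]$-basis $\zeta_0=1,\dots,\zeta_{n-1}$ of $\cA$ for which the sum of the numbers $d_i=\deg\zeta_i$ is least, and order it by degree.

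As the characteristic is zero, the graded ring attached to $\deg$ is \'etale of rank $n$ over $\Q[t,t^{-1}]$. A homogeneous relation among the leading terms of the $\zeta_i$ would let us lower the largest $d_i$ involved. So these leading terms form a basis of the graded ring, and their discriminant is nonzero. This is (F3). If all $d_i$ were zero, the $\zeta_i$ would be constants and $\cK$ would be $F(t)$. Thus $d>0$.

After multiplying $\zeta_1,\dots,\zeta_{n-1}$ by a suitable integer, the $\Z[t]$-span $\cR$ of the basis is a ring. Condition (F2) follows from the definition of $\deg$. Conditions (F1) and (F4) hold for large $C$, since $N$ maps $\cA$ to $\cA$.
\end{proof}

\subsection{Pencils of binary $n$-ic forms}

Let $g=\sum g_jx^{n-j}y^j$ be a form over an integral domain, with $g_0\neq0$, and let $\xi$ be the class of $x$ modulo $g(x,1)$. The ring $R_g$ has the basis
\[
\zeta_0=1,\qquad \zeta_i=g_0\xi^i+g_1\xi^{i-1}+\dots+g_{i-1}\xi\quad(1\leq i<n).
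\]
Its structure constants are universal polynomials in the $g_j$, and its discriminant is $\Disc(g)$; see \cite{Nak,Wood}.

\begin{lemma}\label{lem:pencil}
Fix an irreducible integral binary $n$-ic form $f^*$. Let $f\notin\Q f^*$ be an integral binary $n$-ic form with $H(f)<X$, where $X\geq2$. Then $\cR=R_{f+tf^*}$ is a family of size $X$, with $d_1=\dots=d_{n-1}=1$ and with $C$ depending only on $f^*$. Moreover $k=\Q(t)$ and $\cA^\times=\Q^\times$.
\end{lemma}

\begin{proof}
The forms $f$ and $f^*$ are coprime, so $f+tf^*$ is irreducible over $\Q(t)$. We have $\cK=\Q(\xi)$ with $t=-f(\xi,1)/f^*(\xi,1)$. Condition (F1) is clear. The $j$th coefficient of the characteristic polynomial of $\zeta_i$, for $i\geq1$, is a form of degree $j$ in the coefficients of $f+tf^*$, which gives (F2). The leading term of $\Delta(t)$ is $\Disc(f^*)t^{2n-2}$, which gives (F3). Since $V=k=\Q(t)$, condition (F4) follows from (F1) after enlarging $C$.

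Finally, the function $t$ has a pole at just one place of $\Q(\xi)$, namely the place $f^*=0$. A principal divisor supported at one place is zero, so $\cA^\times=\Q^\times$.
\end{proof}

\section{Integer values of rational functions}\label{sec:int}

We need to know that a rational function that is not a polynomial takes few integer values on an interval. In our application its coefficients are far larger than the length of the interval, so the divisor bound is of no use.

\begin{lemma}\label{lem:int}
Let $b,M,L\geq2$ and $0<\lambda\leq1/2$. Let $u,v\in\Z[z]$ have degree at most $b$ and coefficients at most $M$ in absolute value. Suppose that $v\neq0$ and $u/v\notin\Q[z]$. Then the number of integers $0\leq z<L$ for which $v(z)$ is nonzero and divides $u(z)$ is
\[
O\bigl(bsL^{1-\lambda/4}\exp(4s^\lambda/\lambda)\bigr),
\]
for some $s\geq1$ with $s\ll b(b+\log M)$. The implied constants are absolute.
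\end{lemma}

\begin{proof}
We may cancel the common factors of $u$ and $v$. By Mignotte's bound for factors of polynomials, the coefficients are then at most $2^b(b+1)M$. Now $v$ is nonconstant, and the resultant $R$ of $u$ and $v$ is a nonzero integer in the ideal $(u,v)$ of $\Z[z]$. It has at most $s\ll b(b+\log M)$ prime factors. Let $v_1$ be the primitive part of $v$, and let $b'$ be its degree. Each $z$ under consideration satisfies $v_1(z)\mid R$.

Discard the $O(b\sqrt L)$ integers that lie within $\sqrt L$ of a complex root of $v_1$. For the others we have $|v_1(z)|>L^{b'/2}$. For each prime $p\mid R$, list the roots of $v_1$ in $\overline{\Q}_p$, in any order, as $\alpha_{p,1},\dots,\alpha_{p,b'}$. Put
\[
\mu_{p,j}(z)=\max\{0,\operatorname{ord}_p(z-\alpha_{p,j})\}.
\]
Gauss's lemma gives $\operatorname{ord}_pv_1(z)=\sum_j\mu_{p,j}(z)$. Hence for each remaining $z$ there is an index $j$ for which
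\[
Q_j(z)=\prod_{p\mid R}p^{\lceil\mu_{p,j}(z)\rceil}>L^{1/2}.
\]
The integer $Q_j(z)$ then has either a prime factor greater than $L^{1/4}$ or a divisor in $(L^{1/4},L^{1/2}]$.

Fix $j$. If $p^i$ divides both $Q_j(z)$ and $Q_j(z')$, with $i\geq1$, then $\operatorname{ord}_p(z-z')>i-1$, so $p^i\mid z-z'$. Thus for each $q$, the integers $z$ with $q\mid Q_j(z)$ lie in one residue class modulo $q$. The first alternative therefore accounts for $O(sL^{3/4})$ values of $z$. The second accounts for at most
\[
\sum_{\substack{q>L^{1/4}\\ p\mid q\Rightarrow p\mid R}}\frac{2L}{q}
\leq2L^{1-\lambda/4}\prod_{p\mid R}(1-p^{\lambda-1})^{-1}
\leq2L^{1-\lambda/4}\exp\Bigl(4\sum_{i\leq s}i^{\lambda-1}\Bigr).
\]
The last sum is at most $s^\lambda/\lambda$. Summing over $j$ proves the lemma.
\end{proof}

\section{Counting fibres with a small unit}\label{sec:count}

Let $\cR$ be a family of size $X$, with the notation of \S\ref{sec:def}. Fix $\eps\in(0,1/2)$. In this section, constants depend only on $n$, $C$, the $d_i$ and $\eps$, and we assume that $X$ is large in terms of these.

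For a unit $\beta$ in a field of degree $n$, put $\ell(\beta)=\max_\sigma\bigl|\log|\sigma\beta|\bigr|$, where $\sigma$ runs over the complex embeddings. Then $\hgt(\beta)\leq\ell(\beta)\leq n\hgt(\beta)$.

Let $\theta$ and $\iota$ be positive integers. We say that $a\in\Z$ is \emph{exceptional} if $\Delta(a)\neq0$, the algebra $K_a$ is a field, and its ring of integers has a unit $\beta$ such that
\begin{equation}\label{exc}
\ell(\beta)\leq\theta\log X,\qquad \iota\beta^{-1}\in\cR_a,\qquad \beta^e/N(\beta)\notin\{u(a):u\in\cA^\times\}.
\end{equation}
The goal of this section is the following estimate.

\begin{thm}\label{thm:count}
There is a constant $c>0$ such that, whenever $\theta\leq(\log X)^{1/2-\eps}$ and $\iota\leq X^c$, the number of exceptional integers $a$ with $|a|\leq2X$ is $O(X^{1-c/\theta^2})$.
\end{thm}

\subsection{Blocks and types}

Let $\gamma$ be the least nonzero value of $d-d_i$, and put $E=\sum_i(d-d_i)$. We use the parameters
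\[
\eta=\frac{\min(\gamma,1)}{n+3},\qquad \rho=X^{1-\eta/(8\delta+2)},\qquad \Omega=X^{\theta+1},
\]
\[
J=20\theta,\qquad B=\Bigl\lceil\frac{120n\theta^2}{\eta}\Bigr\rceil,\qquad L=\bigl\lfloor X^{\eta/(8B)}\bigr\rfloor,
\]
and we assume that $\iota\leq X^{\eta/8}$. Note that $J\leq B\ll\log X$, that $L/\rho\leq X^{-1/4}$, and that
\begin{equation}\label{Lbig}
\log L\asymp\frac{\log X}{\theta^2}\geq(\log X)^{2\eps}.
\end{equation}
In particular, any fixed power of $\log X$ is $L^{o(1)}$.

Divide the integers in $[-2X,2X]$ among $O(X/L)$ \emph{blocks} $\{a_0+z:0\leq z<L\}$ with $|a_0|\leq2X$. Discard the blocks for which $a_0$ lies within $2\rho$ of a complex zero of $\Delta$. They contain $O(\rho)$ integers in all. Fix one of the remaining blocks, and from now on use $z=t-a_0$ as the variable.

By (F3), each $a$ in the block satisfies $|\Delta(a)|^{1/2}\geq\rho^\delta\geq X^{\delta-\eta/8}$. Cramer's rule and (F2) then show that the coordinates of any $\alpha=\sum\alpha_i\zeta_i\in K_a$ satisfy
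\begin{equation}\label{cramer}
|\alpha_i|\ll X^{-d_i+\eta/8}\max_\sigma|\sigma\alpha|.
\end{equation}

The polynomial $\Delta(a_0+z)$ has no zero in the disc $|z|<2\rho$. So the $n$ homomorphisms $\cR\to\C$ that send $t$ to $a_0+z$ form $n$ holomorphic branches $\sigma$ on this disc. Each $w\in\cR$ has Taylor expansions
\[
\sigma w(z)=\sum_{j\geq0}b_{\sigma,j}(w)z^j.
\]
Complex conjugation permutes the branches, and $b_{\bar\sigma,j}=\overline{b_{\sigma,j}}$. By (F2) and Cauchy's estimate,
\begin{equation}\label{cauchy}
b_{\sigma,j}(\zeta_i)\ll X^{d_i}\rho^{-j}.
\end{equation}

For each exceptional integer $a_0+z$ in the block, choose a unit $\beta_z$ satisfying \eqref{exc}. Its \emph{type} is the vector of integers $x_\sigma=\lfloor\log|\sigma\beta_z|\rfloor$, indexed by the branches. We have
\begin{equation}\label{type}
x_{\bar\sigma}=x_\sigma,\qquad \exp|x_\sigma|\leq\Omega,\qquad -n<\sum_\sigma x_\sigma\leq0.
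\end{equation}
There are $O((\log X)^{2n})$ possible types. Fix one, and let $\cZ$ be the set of $z$ for which $\beta_z$ has this type. We will prove that
\begin{equation}\label{goal}
|\cZ|\ll L^{1-\eps/9}.
\end{equation}
Summing over types and blocks then gives $O(\rho+XL^{-\eps/10})$ exceptional integers, and Theorem~\ref{thm:count} follows from \eqref{Lbig}.

\subsection{Auxiliary elements}

\begin{lemma}\label{lem:aux}
There is a set $\cS$ of at least $X^{B(E-(n+1)\eta)}$ elements
\begin{equation}\label{w}
w=\sum_{i=0}^{n-1}\sum_{j=0}^{B-1}c_{ij}z^j\zeta_i\in\cR,\qquad c_{ij}\in\Z,\quad |c_{ij}|\leq\Omega X^{d-d_i},
\end{equation}
such that $\sigma w(z)\ll BX^{d-3\eta/4}\exp(x_\sigma)$ for all $w\in\cS$, all branches $\sigma$, and $0\leq z<L$.
\end{lemma}

\begin{proof}
By \eqref{cauchy}, every element of the form \eqref{w} satisfies
\begin{equation}\label{taylor}
b_{\sigma,j}(w)\ll\Omega X^d\min(1,\rho^{B-j}).
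\end{equation}
Consider those with all $c_{ij}\geq0$. There are at least $(\Omega^nX^E)^B$ of them.

For each $j<B+J$, the vector $(b_{\sigma,j}(w))_\sigma$ lies in a box of side $O(\Omega X^d)$ in a real vector space of dimension $n$. Cut this box into cells whose diameter in the $\sigma$-coordinate is at most $X^{d-\eta}\exp(x_\sigma)$. By \eqref{type}, at most $C_1\Omega^nX^{n\eta}$ cells are needed, where $C_1\geq1$ is a constant. Our choice of $B$ gives
\[
(\Omega^nX^{n\eta})^J\leq X^{60n\theta^2}\leq X^{B\eta/2},
\]
and $C_1^{B+J}\leq X^{B\eta/2}$ since $X$ is large. Hence at least
\[
\frac{(\Omega^nX^E)^B}{(C_1\Omega^nX^{n\eta})^{B+J}}\geq X^{B(E-(n+1)\eta)}
\]
of our elements lie in the same cell for every $j<B+J$. Subtract one of them from all of them, and let $\cS$ be the resulting set.

Each $w\in\cS$ has the form \eqref{w}, and $|b_{\sigma,j}(w)|\leq X^{d-\eta}\exp(x_\sigma)$ for $j<B+J$. Since $L^{B+J}\leq X^{\eta/4}$, these terms contribute $O(BX^{d-3\eta/4}\exp(x_\sigma))$ to $\sigma w(z)$. By \eqref{taylor}, the other terms contribute
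\[
\ll\Omega X^dL^B(L/\rho)^J\leq\Omega X^{d+\eta/4-5\theta}\leq X^{d-3\eta/4}\exp(x_\sigma).
\]
The last step uses $\Omega^2X^\eta\leq X^{2\theta+3}\leq X^{5\theta}$.
\end{proof}

For an integer $z$, we write $w(z)$ for the image of $w$ in $K_{a_0+z}$.

\begin{lemma}\label{lem:span}
We have $w(z)\in\beta_zV_{a_0+z}$ for all $w\in\cS$ and $z\in\cZ$. If $|\cZ|\geq B$, then $\cS$ contains $\nu$ elements that are linearly independent over $\Q(z)$.
\end{lemma}

\begin{proof}
By \eqref{exc}, the element $\alpha=\iota w(z)/\beta_z$ lies in $\cR_{a_0+z}$, so its coordinates $\alpha_i$ are integers. Lemma~\ref{lem:aux} and \eqref{cramer} give $\alpha_i\ll BX^{d-d_i-\eta/2}$. Since $X$ is large,
\begin{equation}\label{coords}
|\alpha_i|\leq\tfrac13X^{d-d_i}.
\end{equation}
In particular $\alpha_i=0$ when $d_i=d$. This proves the first assertion.

Suppose that $\cS$ spans a space of dimension less than $\nu$ over $\Q(z)$. The rank cannot increase under specialization. So for each $z\in\cZ$, the elements $\alpha$ obtained as $w$ varies lie in a proper subspace of $V_{a_0+z}$. On this subspace, one of the $\nu$ coordinates is determined by the others. By \eqref{coords}, there are then at most $X^{E-\gamma}$ possibilities for $w(z)$. An element of the form \eqref{w} is determined by its values at $B$ points of $\cZ$, so $|\cS|\leq X^{B(E-\gamma)}$. This contradicts Lemma~\ref{lem:aux}, because $\gamma>(n+1)\eta$.
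\end{proof}

\subsection{Interpolating the units}

Call a polynomial in $\Z[z]$ \emph{moderate} if it has degree $O(B)$ and coefficients of size $X^{O(\theta)}$. The coordinates of the elements of $\cS$ are moderate. So are the polynomials in (F1) and (F4), when written in terms of $z$. Sums and products of boundedly many moderate polynomials are moderate.

\begin{lemma}\label{lem:interp}
There is a nonzero $w_0\in\cR$ with moderate coordinates such that $w_0(z)\in\beta_zk_{a_0+z}^\times$ for all but $O(B)$ elements $z\in\cZ$.
\end{lemma}

\begin{proof}
There is nothing to prove if $|\cZ|=O(B)$. Otherwise, take $w_1,\dots,w_\nu\in\cS$ as in Lemma~\ref{lem:span}, and let $W$ be their span over $\Q(z)$. Choose a nonzero $\nu\times\nu$ minor $\mu_1$ of their coordinate matrix.

For $y\in\cK$, the condition $yV\subset W$ says that all maximal minors of the matrices
\[
(w_1,\dots,w_\nu,y\zeta_i),\qquad 0\leq i<\nu,
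\]
vanish. This is a linear system $\Phi y=0$ of bounded size, with moderate entries. Let $\mu_2$ be a nonzero minor of $\Phi$ whose size is the rank of $\Phi$.

Discard the $O(B)$ elements of $\cZ$ at which $\mu_1\mu_2$ vanishes. We may assume that some remain. Let $z$ be any one of them, and put $a=a_0+z$. The vectors $w_1(z),\dots,w_\nu(z)$ are independent and lie in $\beta_zV_a$, so they span it. Thus $\beta_z\in\ker\Phi(z)$. As $\Phi(z)$ and $\Phi$ have the same rank, $\ker\Phi\neq0$.

Cramer's rule now gives a vector $w_0\in\ker\Phi$, independent of the chosen point $z$, whose coordinates are moderate and include $\pm\mu_2$. Comparing dimensions, we find that $w_0V=W$. Hence $\ker\Phi=w_0k$, which has dimension $n/e$. So $\ker\Phi(z)$ also has dimension $n/e$, and it contains $w_0(z)k_a$. Since $w_0(z)\neq0$ and $K_a$ is a field, we conclude that $\ker\Phi(z)=w_0(z)k_a$. The lemma follows.
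\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
It remains to prove \eqref{goal}. Let $\cZ'$ be the set of $z\in\cZ$ for which the conclusion of Lemma~\ref{lem:interp} holds. We may assume that it is nonempty. Put $\varphi=w_0^e/N(w_0)\in\cK^\times$. The map $y\mapsto y^e/N(y)$ is trivial on $k_a^\times$, so
\begin{equation}\label{phi}
\varphi(z)=\beta_z^e/N(\beta_z)\qquad(z\in\cZ').
\end{equation}
The characteristic polynomial of $\varphi$ over $\Q(z)$ is
\[
\chi(T)=\frac{\Nm\bigl(TN(w_0)-w_0^e\bigr)}{\Nm(w_0)^e}.
\]
Each of its coefficients is a quotient of moderate polynomials, with a denominator that does not vanish on $\cZ'$. By \eqref{phi}, these coefficients take integer values on $\cZ'$.

If they all belonged to $\Q[z]$, then $\varphi$ would lie in $\cA$. Since $\Nm(\varphi)=1$, it would lie in $\cA^\times$, and \eqref{phi} would contradict \eqref{exc}. So some coefficient is not a polynomial. Apply Lemma~\ref{lem:int} to it, with $\lambda=\eps/2$. We have
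\[
s\ll B(B+\theta\log X)\ll(\log X)^{5/2},
\]
so $s^\lambda\ll(\log X)^{5\eps/4}=o(\log L)$ by \eqref{Lbig}. Therefore $|\cZ'|\leq L^{1-\eps/8+o(1)}$. Since $|\cZ|=|\cZ'|+O(B)$, this proves \eqref{goal}.
\end{proof}

\section{The mean residue of the zeta function}\label{sec:res}

Let $\cW$ be as in the introduction, and fix an irreducible form $f^*\in\cW$. The set $\cW(X)$ meets $O(X^{m-1})$ cosets of $\Z f^*$. Apart from $O(X)$ multiples of $f^*$, it is therefore covered by $O(X^{m-1})$ \emph{lines}
\begin{equation}\label{line}
\{f+af^*:a\in\Z,\ |a|\leq2X\},\qquad H(f)<X,\quad f\notin\Q f^*.
\end{equation}
Let $\kappa(K)$ denote the residue of $\zeta_K(s)$ at $s=1$. The following standard type of estimate is enough for our purposes.

\begin{lemma}\label{lem:res}
We have $\sum_{f\in\cW(X)}\kappa(K_f)\ll X^m(\log\log X)^n$.
\end{lemma}

\begin{proof}
Hecke's integral formula gives $\kappa(K)\ll|\Disc(K)|^{(s-1)/2}(s-1)\zeta_K(s)$ for $1<s\leq2$; see \cite[Chapter XVI]{Lang}. Take $s=1+1/\log X$ and $y=X^{1/(4n)}$. For $K=K_f$ with $f\in\cW(X)$, we obtain
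\begin{equation}\label{hecke}
\kappa(K)\ll\frac1{\log X}\prod_{p\leq y}\Bigl(1+\frac{a_K(p)}p\Bigr),
\end{equation}
where $a_K(p)$ is the number of prime ideals of norm $p$.

Fix a line \eqref{line}. If $p\nmid\Disc(f+af^*)$, let $b_a(p)$ be the number of zeros of $f+af^*$ in $\PP^1(\F_p)$. Otherwise let $b_a(p)=n$. Then $b_a(p)$ depends only on $a$ modulo $p$, and $a_K(p)\leq b_a(p)\leq n$ when $K=K_{f+af^*}$. Let $\bar b(p)$ be the mean of $b_a(p)$ over $a$ modulo $p$.

Put $R=\Res(f,f^*)\Disc(f^*)$, a nonzero integer of size $O(X^n)$. If $p\nmid R$, then each point of $\PP^1(\F_p)$ is a zero for at most one class $a$, and the discriminant vanishes for at most $2n-2$ classes. Thus $\bar b(p)\leq1+O(1/p)$ for these primes.

Extend $b_a$ multiplicatively to the squarefree integers $q$ whose prime factors are at most $y$. For the probability measure on these integers proportional to $b_a(q)/q$, the mean of $\log q$ is at most $n\sum_{p\leq y}(\log p)/p\leq\frac12\log X$. By Markov's inequality,
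\[
\prod_{p\leq y}\Bigl(1+\frac{b_a(p)}p\Bigr)\leq2\sum_{q\leq X}\frac{b_a(q)}q.
\]
By the Chinese remainder theorem, the sum of the right side over $|a|\leq2X$ is
\[
\ll X\prod_{p\leq y}\Bigl(1+\frac{\bar b(p)}p\Bigr)\ll X\log X\prod_{p\mid R}\Bigl(1+\frac np\Bigr)\ll X\log X(\log\log X)^n.
\]
Now use \eqref{hecke} and sum over the lines. The multiples of $f^*$ all define the same field, and contribute $O(X)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Below we may round $\theta$ up to an integer, or multiply it by a constant, at the cost of replacing $\eps$ by $\eps/2$ and decreasing $c$.

\subsection{Proof of Theorem~\ref{thm:spec} and Corollary~\ref{cor:pell}}

We use Hilbert's irreducibility theorem in the following form \cite[Chapter 9]{Serre}: for a finite Galois extension of $\Q(t)$, the place $t=a$ is unramified and has full decomposition group for all but $O(X^{1/2})$ integers $|a|\leq X$.

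We first prove the following claim. Let $\cK$ be a finite extension of $\Q(t)$, let $\cM\subset\cA$ be a finitely generated $\Z[t]$-module, and let $\cM_a$ be its image in $K_a$. \emph{There is an integer $j\geq1$ such that, for all but $O(X^{1-c/\theta^2})$ integers $|a|\leq X$, the algebra $K_a$ is a field, and $\beta^j$ is a specialization of an element of $\cA^\times$ for every unit $\beta$ with $\beta^{-1}\in\cM_a$ and $\ell(\beta)\leq\theta\log X$.}

We argue by induction on $[\cK:\Q(t)]$. Let $F$ be the field of constants. If $\cK=F(t)$, then $\cA^\times=F^\times=K_a^\times$ and there is nothing to prove. Otherwise, choose $\cR$ by Lemma~\ref{lem:reduced}, and choose $\iota$ with $\iota\cM\subset\cR$. By Theorem~\ref{thm:count}, we may assume that $\beta^e/N(\beta)$ is a specialization of an element of $\cA^\times$.

By (F4), the set $N(\cM)$ lies in a finitely generated $\Z[t]$-submodule of $\cA\cap k$. Also $\ell(N\beta)\leq n\theta\log X$. Since $k\neq\cK$, the induction hypothesis applies to $N(\beta)$. The claim now follows from the identity $\beta^e=(\beta^e/N\beta)\cdot N\beta$.

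Apply the claim with $\cM=\Z[t,x]/(P)$. It remains to remove the exponent $j$. The group $\cA^\times/F^\times$ is finitely generated, because it embeds in the group of divisors supported above $t=\infty$. Choose elements of $\cA^\times$ that generate it. There is a finite set $S$ of primes such that their values at all integers are $S$-units. Consequently, if $u\in\cA^\times$ and $u(a)$ is a unit, then $u$ lies in the finitely generated group $\Gamma$ generated by these elements and the $S$-units of $F$.

Fix a finite set $U$ of representatives for $\Gamma/\Gamma^j$. Apply Hilbert's theorem to a Galois extension of $\Q(t)$ that contains $\cK$ and splits $y^j-u_0$ for every $u_0\in U$. For all but $O(X^{1/2})$ values of $a$, each root of $y^j-u_0(a)$ in $K_a$ is then the specialization of a root of $y^j-u_0$ in $\cK$. Such a root lies in $\cA^\times$. Now if $\beta^j=u(a)$, write $u=u_0u_1^j$ with $u_0\in U$ and $u_1\in\Gamma$. Then $\beta/u_1(a)$ is a root of $y^j-u_0(a)$. This proves Theorem~\ref{thm:spec}.

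For Corollary~\ref{cor:pell}, we have $\cA=\Q[t,\sqrt D]$. Let $u=x+y\sqrt D\in\cA^\times$. Since $D$ is nonconstant, $x\neq0$. If also $y\neq0$, then $u^2/\Nm(u)$ is a solution of the polynomial Pell equation of the excluded kind. So $\cA^\times=\Q^\times$, and the corollary follows from Theorem~\ref{thm:spec} with $\theta=(\log X)^{1/2-\eps}$. \qed

\subsection{Proof of Theorem~\ref{thm:reg}}

Write $\iota(f)$ for the index of $R_f$ in the ring of integers of $K_f$, so that $\Disc(f)=\iota(f)^2\Disc(K_f)$.

\begin{prop}\label{prop:forms}
Fix $\cW$ and $\eps\in(0,1/2)$. There is a constant $c>0$ such that, for $1\leq\theta\leq(\log X)^{1/2-\eps}$ and $1\leq I\leq X^c$, only $O(IX^{m-c/\theta^2})$ forms $f\in\cW(X)$ with $\iota(f)\leq I$ define a field having a unit of infinite order and height at most $\theta\log X$.
\end{prop}

\begin{proof}
Fix a line \eqref{line} and an integer $\iota\leq I$. Suppose that $f+af^*$ is irreducible of index $\iota$, and let $\beta$ be a unit of infinite order in its field. Then $\iota\beta^{-1}\in R_{f+af^*}$. By Lemma~\ref{lem:pencil} we have $k=\Q(t)$, so $\beta^e/N(\beta)=\pm\beta^n$. This number is irrational, whereas $\cA^\times=\Q^\times$. Hence if $\hgt(\beta)\leq\theta\log X$, then $a$ is exceptional for the parameters $\lceil n\theta\rceil$ and $\iota$. Apply Theorem~\ref{thm:count}, whose constants do not depend on the line, and sum over $\iota$ and over the lines. The $O(X)$ multiples of $f^*$ are negligible.
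\end{proof}

Now let $\cW$ be the group of all forms, so that $m=n+1$. By a theorem of Bhargava--Shankar--Wang \cite{BSW}, recalled in \cite[\S3.2]{HSV}, the upper density of the forms whose discriminant is divisible by $p^2$ for some prime $p>M$ tends to $0$ as $M\to\infty$. For each fixed $p$, the density of the forms with $p^j\mid\Disc(f)$ tends to $0$ as $j\to\infty$. It follows that $\iota(f)\leq\log X$ for all but $o(X^{n+1})$ forms $f\in\cW(X)$.

We may assume that $\eps<1/2$. Apply Proposition~\ref{prop:forms} with $I=\log X$ and $\theta=(\log X)^{1/2-\eps'}$, where $\eps'=\eps/(2n)$. For all but $o(X^{n+1})$ forms $f\in\cW(X)$, every unit of infinite order in $K_f$ has height greater than $(\log X)^{3/2-\eps'}$. Minkowski's theorem, applied to the unit lattice, then gives
\begin{equation}\label{reg}
\Reg(K_f)\gg(\log X)^{(3/2-\eps')r}.
\end{equation}
Since $\log|\Disc(K_f)|\ll\log X$, this proves (a) and (b) for $100\%$ of forms.

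Finally, there are $\gg X^{n+1}$ fields of degree $n$ and height less than $X$, by \cite{AGL}. Each such field that fails (a) or (b) is defined by one of the $o(X^{n+1})$ excluded forms. This proves the assertion for fields. \qed

\subsection{Proof of Theorem~\ref{thm:class}}

For $f\in\cW(X)$, the class number formula gives
\[
|\Cl(K_f)|\ll\frac{X^{n-1}\kappa(K_f)}{\iota(f)\Reg(K_f)}.
\]
We always have $\Reg(K_f)\gg1$, and $\kappa(K_f)\ll(\log X)^{n-1}$ by \eqref{hecke}. Take $\eps'$ and $\theta$ as above, and put $I=(\log X)^{3n}$. We divide the forms of the given signature into three classes.

By Lemma~\ref{lem:res}, the forms with $\iota(f)>I$ contribute $O(X^{m+n-1}(\log\log X)^n/I)$ to the sum of the class numbers. The forms counted in Proposition~\ref{prop:forms} contribute
\[
\ll IX^{m+n-1}(\log X)^{n-1}\exp\bigl(-c(\log X)^{2\eps'}\bigr).
\]
Both amounts are $O(X^{m+n-1}(\log X)^{-2n})$. The remaining forms satisfy \eqref{reg}, so by Lemma~\ref{lem:res} they contribute
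\[
\ll\frac{X^{m+n-1}(\log\log X)^n}{(\log X)^{(3/2-\eps')r}}\ll\frac{X^{m+n-1}}{(\log X)^{3r/2-\eps}}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ABC} N.~C. Ankeny, R.~Brauer, and S.~Chowla, \emph{A note on the class-numbers of algebraic number fields}, Amer. J. Math. \textbf{78} (1956), 51--61.

\bibitem{AGL} S.~Arango-Pi\~neros, F.~Gundlach, R.~J. Lemke Oliver, K.~J. McGown, W.~Sawin, A.~Serrano L\'opez, A.~Shankar, and I.~Varma, \emph{Counting number fields of fixed degree by their smallest defining polynomial}, arXiv:2602.06943.

\bibitem{BSW} M.~Bhargava, A.~Shankar, and X.~Wang, \emph{Squarefree values of polynomial discriminants II}, Forum Math. Pi \textbf{13} (2025).

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

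\bibitem{CM} H.~Cohen and J.~Martinet, \emph{\'Etude heuristique des groupes de classes des corps de nombres}, J. Reine Angew. Math. \textbf{404} (1990), 39--76.

\bibitem{Diao} Y.~Diao, \emph{On the average of class numbers of indefinite binary quadratic forms}, arXiv:2610.28001.

\bibitem{FJ} \'E.~Fouvry and F.~Jouve, \emph{Size of regulators and consecutive square-free numbers}, Math. Z. \textbf{273} (2013), 869--882.

\bibitem{HSV} W.~Ho, A.~Shankar, and I.~Varma, \emph{Odd degree number fields with odd class number}, Duke Math. J. \textbf{167} (2018), 995--1047.

\bibitem{Hoo} C.~Hooley, \emph{On the Pellian equation and the class number of indefinite binary quadratic forms}, J. Reine Angew. Math. \textbf{353} (1984), 98--131.

\bibitem{Lang} S.~Lang, \emph{Algebraic number theory}, second edition, Springer, 1994.

\bibitem{Mes} J.-F. Mestre, \emph{Extensions r\'eguli\`eres de $\Q(T)$ de groupe de Galois $\tilde A_n$}, J. Algebra \textbf{131} (1990), 483--495.

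\bibitem{Nak} J.~Nakagawa, \emph{Binary forms and orders of algebraic number fields}, Invent. Math. \textbf{97} (1989), 219--235.

\bibitem{Reu} T.~Reuss, \emph{Pairs of $k$-free numbers, consecutive square-full numbers}, arXiv:1212.3150.

\bibitem{Sch} A.~Schinzel, \emph{On some problems of the arithmetical theory of continued fractions II}, Acta Arith. \textbf{7} (1962), 287--298.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem{Sil83} J.~H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{Sil84} J.~H. Silverman, \emph{An inequality relating the regulator and the discriminant of a number field}, J. Number Theory \textbf{19} (1984), 437--442.

\bibitem{Wood} M.~M. Wood, \emph{Rings and ideals parameterized by binary $n$-ic forms}, J. London Math. Soc. (2) \textbf{83} (2011), 208--231.

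\end{thebibliography}

\end{document}
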